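\documentclass[12pt]{article}

\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{indentfirst}

\newtheorem{thrm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prpstn}{Proposition}
\newtheorem{crllr}{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}{Remark}
\newtheorem{xmpl}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\tri}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmu}{\widetilde{\mu}}

\title{Limit behaviour of the minimal solution of a singular BSDE with jumps:
short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Popier stated two theorems on the minimal supersolution $Y$ of a backward
stochastic differential equation with jumps whose terminal value $\xi$ may be
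infinite: $Y$ has a left limit at the terminal time, and this limit is $\xi$
when $\xi$ is a function of a forward diffusion. We prove the first by a single
application of It\^o's formula, without its structural assumptions. The second
is false in the stated generality, as we show by an example. We prove a
corrected version by a telescoping sum, with no estimate on the martingale
integrands and no geometric condition on the singular set. The corrected
condition on the exponents is sharp, and it is not needed in the absence of
jumps.
\end{abstract}

\noindent {\bf AMS class:} 60H10, 60G44, 60H99.

\section*{Introduction}

On a filtered space carrying a Brownian motion $W$ and a compensated Poisson
measure $\tmu$, consider the backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s,U_s)ds-\int_t^T Z_s dW_s
-\int_t^T\!\!\int_E U_s(e)\tmu(ds,de)-\int_t^T dM_s .
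\end{equation}
It is called \emph{singular} when $\Prb(\xi=+\infty)>0$. Such equations describe
the value of liquidation problems with a terminal constraint
\cite{AJK,KP2}. When $f$ decreases in $y$ at least like $-a_ty^{1+q}$, Kruse and
Popier \cite{KP2} construct a minimal supersolution $Y$ as an increasing limit
of solutions with truncated data. The construction gives the dynamics only on
$[0,T)$, and leaves two questions.
\begin{itemize}
\item Does $Y_{T^-}=\lim_{t\uparrow T}Y_t$ exist?
\item If so, do we have
\begin{equation}\label{eq:cont}
Y_{T^-}=\xi\quad\text{a.s.?}
\end{equation}
\end{itemize}
They are the subject of Theorems 2 and 3 of Popier's paper \cite{P16}, which we
revisit here. We always quote the arXiv text of that paper.

\subsubsection*{Related literature}

Both questions were first treated in \cite{P06}, for $f(y)=-y|y|^q$ and a
Brownian filtration. In \cite[Theorem 2]{P16} the limit is obtained under a
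bound $f(t,y,z,u)-f(t,0,z,u)\geq b_tg(y)$ with $g$ concave (Condition {\bf (B)}
there), together with one of three conditions on the jumps. The proof applies a
primitive of $1/g$ to $Y$ and treats the three cases separately. The same
assumptions are used for random horizons in \cite{SPS}.

For \eqref{eq:cont} with $\xi=\Phi(X_T)$, the method of \cite{P06,P16} is to
expand $\phi(X_t)Y_t$ by It\^o's formula. This needs a weighted estimate on
$(Z,U)$, hence essentially $q>2$, and in \cite{P16} a geometric condition
{\bf (E)} linking the jumps of $X$ to the set $\{\Phi=+\infty\}$. The method is
extended to path dependent terminal values in \cite{MP}. Smaller values of $q$
are reached in the Brownian setting by Malliavin calculus \cite{P06,CDP1}.
Terminal values such as $\infty\cdot\ind_{\tau\leq T}$ are handled by comparison
arguments in \cite{APS}. Finally, it is shown in \cite{CDP2} that jumps into the
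singular set can destroy \eqref{eq:cont} when $q\leq1$.

\subsubsection*{Contributions and decomposition of the paper}

\begin{itemize}
\item \emph{The left limit always exists} (Theorem \ref{thm:limit}). This
contains \cite[Theorem 2]{P16}, and uses neither {\bf (B)} nor the three cases.
The reason is that, for each level $K$, the process $((K-Y)^+)^2$ is a
submartingale up to an integrable drift.
\item \emph{Theorem 3 of \cite{P16} cannot be proved as stated.} Proposition
\ref{prop:counter} gives data which satisfy all its hypotheses, and for which
$Y_{T^-}=+\infty$ and $\xi=0$ on an event of positive probability.
\item \emph{A corrected statement has a short proof} (Theorem \ref{thm:cont}).
With jumps, the condition on the exponents must be replaced by
\eqref{eq:sharp} below, which is sharp. The original statement is recovered,
without {\bf (E)}, when its integrability exponent $\ell$ is at least $4/3$,
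when $a$ and $f(\cdot,0,0,0)$ are deterministic, and when jumps enter neither
$X$ nor $f$. In the last case every $q>0$ is allowed. For each $\ell<4/3$ the
original statement has a counterexample.
\end{itemize}
To prove \eqref{eq:cont} we compare $Y$ at consecutive dyadic times. A cut-off
which moves slightly at each step absorbs the small fluctuations of $X$ and of
the change of measure, so that only the rare large ones have to be estimated.

Several ingredients are borrowed. Applying a bounded convex function to $Y$, and
testing $Y$ against $\phi(X)$ before using Fatou's lemma, are ideas of
\cite{P06,P16}. The linearization is the usual one from comparison theorems
\cite{QS,KP1}. Lemma \ref{lem:upper} is a form of the a priori estimate of
\cite{AJK,KP2,APS}, which we reprove. Moving cut-offs with summable increments
are familiar from De Giorgi's iteration. Our counterexample combines the
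mechanism of \cite{CDP2} with a random coefficient $a$. No lemma of \cite{P16}
is used.

Section \ref{sec:setting} contains the assumptions and the linearization.
Sections \ref{sec:limit} and \ref{sec:cont} answer the first and the second
question.

\section{Setting, known results, linearization}\label{sec:setting}

The filtration $\bF=(\tri_t)$ is complete and right-continuous. It carries a
$d$-dimensional Brownian motion $W$ and a Poisson random measure $\mu$ on
$E\subset\R^{d'}\setminus\{0\}$ with intensity $\lambda(de)dt$, where
$\int_E(1\wedge|e|^2)\lambda(de)<\infty$. In \eqref{eq:bsde}, $Z$ and $U$ are
predictable and $M$ is a martingale orthogonal to $W$ and $\tmu$. We write
$\E_t=\E[\,\cdot\,|\tri_t]$, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and
$r'=r/(r-1)$. The constant $C$ may change from line to line, but never depends
on the truncation index $n$.

\subsubsection*{Assumptions}

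The generator $f(t,y,z,u)$, defined for $(y,z,u)\in\R\times\R^d\times
L^2_\lambda$, is progressively measurable. The $\tri_T$-measurable variable
$\xi$ and the process $f^0_t=f(t,0,0,0)$ are non negative. As in \cite{P16},
\textbf{Conditions (A)} are the following.
\begin{itemize}
\item[(A1)] $f$ is continuous in $y$, and $y\mapsto f(t,y,z,u)-\chi y$ is non
increasing for some constant $\chi$.
\item[(A2)] For every $K>0$, the process
$\Upsilon^K_t=\sup_{|y|\leq K}|f(t,y,0,0)-f^0_t|$ is in $L^1((0,T)\times\Omega)$.
\item[(A3)] $|f(t,y,z,u)-f(t,y,z',u)|\leq L|z-z'|$.
\item[(A4)] $f(t,y,z,u)-f(t,y,z,v)\leq\int_E(u-v)\kappa^{y,z,u,v}_t\,d\lambda$,
with a progressively measurable $\kappa$ such that $\kappa\geq-1$ and
$|\kappa|\leq\vartheta$, where $\vartheta\in L^2_\lambda$.
\item[(A5)] $f(t,y,z,u)\leq-a_ty^{1+q}+f(t,0,z,u)$ for $y\geq0$, where $q>0$ and
$a$ is a positive process.
\item[(A6)] $\E\int_0^TG_t^\ell\,dt<\infty$ for some $\ell>1$, where
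\[
p=1+1/q,\qquad \alpha_t=(qa_t)^{-1/q},\qquad G_t=\alpha_t+(T-t)^pf^0_t .
\]
\item[(A7)] $\vartheta\in L^k_\lambda$ for some $k>\max(2,\ell')$.
\end{itemize}
When $f$ does not depend on $u$ we take $\vartheta=0$. Three examples, modelled
on those of \cite{P16}, will illustrate the results.

\begin{xmpl}\label{ex:random}
The processes $\alpha$ and $f^0$ are random and belong to
$L^\ell((0,T)\times\Omega)$. This is the typical situation in the liquidation
problem of \cite{KP2}.
\end{xmpl}
\begin{xmpl}\label{ex:toy}
$f(y)=-y|y|^q$.
\end{xmpl}
\begin{xmpl}\label{ex:power}
$f(t,y)=-(T-t)^\varsigma y|y|^q+(T-t)^{-\varpi}$, with $-1<\varsigma<q$ and
$\varpi<1$.
\end{xmpl}

\subsection{Known results}

The following theorem serves to define $Y$. It is the only result on BSDEs that
we use.

\begin{thrm}[Kruse and Popier \cite{KP1,KP2}]\label{thm:known}
Assume {\bf (A)}. For $n\geq1$, the BSDE \eqref{eq:bsde} with terminal value
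$\xi\wedge n$ and generator $f_n=f-f^0+f^0\wedge n$ has a unique solution
$(Y^n,Z^n,U^n,M^n)$ such that $\E\sup_t|Y^n_t|^2<\infty$ and
\[
\cM^n=\int_0^\cdot Z^n_sdW_s+\int_0^\cdot\!\!\int_EU^n_s(e)\tmu(ds,de)+M^n
\]
is a square integrable martingale. Moreover $0\leq Y^n\leq Y^{n+1}$. The limit
$Y=\lim_nY^n$, called the minimal supersolution, is finite and c\`adl\`ag on
$[0,T)$.
\end{thrm}

\subsection{Linearization}

We first remove $Z^n$ and $U^n$ from the problem. Put $g^n_t=f_n(t,Y^n_t,0,0)$.
By (A2) and (A5),
\begin{equation}\label{eq:g}
g^n_t\geq-\Upsilon^K_t\ \text{ on }\{Y^n_t\leq K\},\qquad\qquad
g^n_t\leq f^0_t-a_t(Y^n_t)^{1+q}.
\end{equation}

\begin{lmm}\label{lem:lin}
For each $n$ there is a martingale
$N=\int_0^\cdot\beta\,dW+\int_0^\cdot\!\int_E\kappa\,d\tmu$, with $|\beta|\leq L$,
$\kappa\geq-1$ and $|\kappa|\leq\vartheta$, such that
\[
Y^n+\int_0^\cdot g^n_s\,ds+[N,Y^n]\quad\text{is a local martingale.}
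\]
\end{lmm}

\begin{proof}
Let $D_t=f_n(t,Y^n_t,Z^n_t,U^n_t)-g^n_t$, and set (with $0/0=0$)
\[
\beta^\pm=\pm L\,Z^n/|Z^n|,\qquad
\kappa^\pm=\vartheta\,\ind_{\pm U^n>0}-(1\wedge\vartheta)\,\ind_{\pm U^n<0}.
\]
The kernel in (A4) lies between $-(1\wedge\vartheta)$ and $\vartheta$. So (A3)
and (A4) give
\[
\beta^-\!\cdot Z^n+\int_E\kappa^-U^n\,d\lambda\ \leq\ D\ \leq\
\beta^+\!\cdot Z^n+\int_E\kappa^+U^n\,d\lambda .
\]
Hence $D=\beta\cdot Z^n+\int_E\kappa U^nd\lambda$ for a convex combination
$(\beta,\kappa)$ of the two pairs $(\beta^\pm,\kappa^\pm)$. Its weight is
progressively measurable, and can be made predictable by a change on a
$dt\otimes d\Prb$-null set. Since $M^n$ is orthogonal to $N$, we get
$\langle N,\cM^n\rangle=\int_0^\cdot D_sds$. The process in the statement is
therefore $Y^n_0+\cM^n+[N,\cM^n]-\langle N,\cM^n\rangle$.
\end{proof}

The martingale $N$ depends on $n$, but for every $n$
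\begin{equation}\label{eq:N}
\Delta N\geq-1,\qquad d\langle N\rangle_t\leq c_0\,dt,\qquad
c_0=L^2+\|\vartheta\|^2_{L^2_\lambda}.
\end{equation}

\section{Existence of a left limit}\label{sec:limit}

\begin{thrm}\label{thm:limit}
Under Conditions {\bf (A)}, the limit $Y_{T^-}$ exists a.s.\ in $[0,+\infty]$.
\end{thrm}

\begin{proof}
Fix $K>0$ and $n$, and let $V=(K-Y^n)^+\in[0,K]$. The function
$y\mapsto((K-y)^+)^2$ has a Lipschitz derivative, so It\^o's formula applies to
it, with second derivative $2\cdot\ind_{y<K}$ \cite[Theorem IV.71]{Pr}. By Lemma
\ref{lem:lin}, up to a local martingale,
\begin{align*}
d(V^2)={}&2Vg^n\,dt+\Big(2V_-\,d[N,Y^n]^c+\ind_{V_->0}\,d[Y^n]^c\Big)\\
&+\Big(\Delta(V^2)+2V_-(1+\Delta N)\Delta Y^n\Big).
\end{align*}
The first term is at least $-2K\Upsilon^Kdt$, by \eqref{eq:g}. The second is at
least $-V_-^2d[N]^c$, because the continuous bracket of
$\int V_-dN+\int\ind_{V_->0}\,dY^n$ is non decreasing. The third is non negative
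where $V_-=0$. Where $V_->0$ we have $\Delta Y^n\geq-\Delta V$ and
$1+\Delta N\geq0$, so the third term is at least
\[
\Delta(V^2)-2V_-(1+\Delta N)\Delta V=(\Delta V)^2-2V_-\Delta N\Delta V
\geq-V_-^2(\Delta N)^2 .
\]
Thus $V^2+2K\int_0^\cdot\Upsilon^K_sds+K^2[N]$ is a local submartingale. By
\eqref{eq:N}, so is
\begin{equation}\label{eq:submart}
\big((K-Y^n_t)^+\big)^2+2K\int_0^t\Upsilon^K_s\,ds+K^2c_0\,t .
\end{equation}
By (A2), this process is dominated by an integrable variable independent of $n$
and $t$. It is therefore a submartingale, and it remains one when $Y^n$ is
replaced by $Y$. By Doob's convergence theorem, $(K-Y_t)^+$ converges a.s.\ as
$t\uparrow T$. Since this holds for all integers $K$, $Y_t$ converges in
$[0,+\infty]$.
\end{proof}

\begin{rmrk}
The path regularity of $Y$ quoted in Theorem \ref{thm:known} can also be read
off this proof. Indeed the processes \eqref{eq:submart} decrease in $n$, and an
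integrable decreasing limit of c\`adl\`ag submartingales is c\`adl\`ag
\cite[Theorem VI.18]{DM}.
\end{rmrk}

\section{Continuity at time $T$}\label{sec:cont}

Besides {\bf (A)}, we now make the following assumptions from \cite{P16}.
\begin{itemize}
\item[(A8)] $f^0\in L^1((0,T)\times\Omega)$.
\item[{\bf (C)}] $\xi=\Phi(X_T)$ for a Borel function $\Phi:\R^d\to[0,+\infty]$.
The set $\cS=\{\Phi=+\infty\}$ is closed, and
$\E[\xi\ind_{X_T\in\mathcal K}]<\infty$ for each closed set $\mathcal K$ disjoint
from $\cS$.
\item[{\bf (D)}] $X$ starts from a point\footnote{For a random $X_0$, multiply
$\phi(X_t)$ by $\ind_{|X_0|\leq R}$ in Section \ref{ssec:proof} and let
$R\to\infty$ at the end.} $X_0$ and solves
\[
dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t+\int_Eh(t,X_{t^-},e)\tmu(dt,de).
\]
The coefficients may be random and are continuous in $(t,x)$. Uniformly in
$(\omega,t)$, $b$ and $\sigma$ are Lipschitz in $x$ with linear growth, while
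$h$ and its Lipschitz constant in $x$ are bounded by $C(1\wedge|e|)$.
\end{itemize}
Theorem 3 of \cite{P16} asserts that $\liminf_{t\uparrow T}Y_t=\xi$ if
martingales do not jump at $T$ and three more conditions hold. The first two
are, for some $\eta<1$,
\begin{gather}
\E\int_0^T(T-t)^{\eta-1}G_t^\ell\,dt<\infty,\tag{A6*}\\
\rho=\frac2q+2\Big(1-\frac1\ell\Big)+\frac{2\eta}{\ell}<1.\tag{A9}
\end{gather}
The third is Condition {\bf (E)}: $\partial\cS$ is compact and of class $C^2$,
and the maps $x\mapsto x+h(t,x,e)$ send $\cS$ into itself and send $\partial\cS$
to a distance at least $\nu>0$ from $\partial\cS$.

\subsection{Jumps of the generator: a counterexample}

The trouble is that $a$ may collapse at the very moment when $X$ jumps into
$\cS$. We shall see that the right condition is not (A9) but
\begin{equation}\label{eq:sharp}
\frac1q+\frac{1+\eta}{\ell}<1 .
\end{equation}

\begin{prpstn}\label{prop:counter}
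Let $q>0$, $\ell>1$ and $\eta\in(0,1)$ violate \eqref{eq:sharp}. There are data
on a Brownian--Poisson filtration which satisfy {\bf (A)}, {\rm (A6*)},
{\rm (A8)}, {\bf (C)}, {\bf (D)} and {\bf (E)}, and for which
$\Prb(\xi=0,\ Y_{T^-}=+\infty)>0$.
\end{prpstn}

For $q=8$, $\ell=8/7$ and $\eta=1/7$, Condition \eqref{eq:sharp} fails while
$\rho=3/4$. So the proposition contradicts \cite[Theorem 3]{P16}. It does so for
every $\ell<4/3$: choose $q,\eta>0$ with equality in \eqref{eq:sharp}, which
gives $\rho=4(1-1/\ell)<1$.

\begin{proof}
Take $T=d=1$, $E=\{1\}$, $\lambda=\delta_1$, $X_0=0$, $b=h=1$ and $\sigma=0$.
Then $X$ is a Poisson process. Let $\tau$ be its first jump time. Let
$\Phi=+\infty$ on $\cS=[1/2,+\infty)$ and $\Phi=0$ elsewhere, so that
$\xi=\infty\cdot\ind_{\tau\leq1}$. Conditions {\bf (C)}, {\bf (D)} and {\bf (E)}
hold. For $s\in[0,1)$ define
\[
v(s)=\frac1{(1-s)\,(1-\log(1-s))},\qquad A(s)=\frac{1}{q(1-s)v(s)^q}.
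\]
Note that $v\geq1$ and $\int_t^1v(s)ds=+\infty$ for all $t<1$. The generator is
\[
f(t,y)=-a_t\,y|y|^q,\qquad a_t=\ind_{t<\tau}+A(\tau)\ind_{t\geq\tau}.
\]
The density of $\tau$ is at most $1$, so
$\E\int_0^1a_tdt\leq1+\int_0^1(1-s)A(s)ds\leq1+1/q$, which is (A2). For
$t\geq\tau$ we have $G_t=(1-\tau)^{1/q}v(\tau)$. Hence
\[
\E\int_0^1(1-t)^{\eta-1}G_t^\ell\,dt
\leq C+\frac1\eta\int_0^1(1-s)^{\eta+\ell/q}\,v(s)^\ell\,ds .
\]
This is finite because $\eta+\ell/q\geq\ell-1$ and $\ell>1$. Thus (A6*) and (A6)
hold. The remaining conditions are obvious.

Let $v_n=(n^{-q}+v^{-q})^{-1/q}$, which increases to $v$, and let
$y_n:[0,1]\to[0,n]$ solve
\begin{equation}\label{eq:ode}
y_n(t)=\int_t^1\big(v_n-y_n-y_n^{1+q}\big)(s)\,ds .
\end{equation}
The process
\[
Y^n_t=y_n(t)\ind_{t<\tau}+\big(n^{-q}+qA(\tau)(1-t)\big)^{-1/q}\ind_{t\geq\tau}
\]
jumps from $y_n(\tau)$ to $v_n(\tau)$ at time $\tau$. Differentiating on both
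sides of $\tau$ shows that it solves the truncated BSDE, with $Z^n=M^n=0$ and
$U^n_t=(v_n-y_n)(t)\ind_{t\leq\tau}$.

On $\{\tau>1\}$ we therefore have $\xi=0$ and $Y_t=y(t):=\sup_ny_n(t)$. By
Theorem \ref{thm:limit}, $y$ has a limit at $1$. If this limit were finite, $y$
would be bounded by some $K$ on an interval $[t,1)$. Then \eqref{eq:ode} would
give $y(t)\geq\int_t^1v(s)ds-K-K^{1+q}=+\infty$, a contradiction.
\end{proof}

\begin{rmrk}
The gap in \cite{P16} is in its Proposition 2, which bounds
$\E\big(\int_0^T(T-s)^\rho\|U^n_s\|^2_{L^2_\lambda}ds\big)^{\ell/2}$ uniformly in
$n$. In our example with $\rho<1$, this would bound $\int_0^1|v_n-y_n|\,ds$ by the
Cauchy--Schwarz inequality, and then $y$ by \eqref{eq:ode}. The proof of that
proposition borrows an equality of two expectations from \cite{KP1}. Kruse and
Popier later observed \cite{KP3} that this equality fails for exponents smaller
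than $2$.
\end{rmrk}

\subsection{Behaviour of $Y$}

Set $H_t=\int_t^TG_s\,ds$.

\begin{thrm}\label{thm:cont}
Assume {\bf (A)}, {\rm (A8)}, {\bf (C)}, {\bf (D)}, and one of the following.
\begin{itemize}
\item {\bf Case 1.} $h=0$ and $f$ does not depend on $u$.
\item {\bf Case 2.} There are $r\in[\ell,\infty)$ and $\theta>1/q+1/r$ such that
\begin{equation}\label{eq:H}
\|H_t\|_r\leq C(T-t)^\theta,\qquad 0\leq t<T.
\end{equation}
\end{itemize}
Then $Y_{T^-}=\xi$ a.s.
\end{thrm}

No left-continuity of $\bF$ is required. In terms of the hypotheses of
\cite{P16}, the theorem reads as follows.

\begin{crllr}\label{cor}
Assume {\bf (A)}, {\rm (A8)}, {\bf (C)}, {\bf (D)}, and {\rm (A6*)} with some
$\eta\leq1$. Then $Y_{T^-}=\xi$ a.s.\ in each of these situations:
\begin{enumerate}
\item \eqref{eq:sharp} holds;
\item {\rm (A9)} holds and $\ell\geq4/3$;
\item {\rm (A9)} holds, and $a$ and $f^0$ are deterministic;
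\item $h=0$ and $f$ does not depend on $u$.
\end{enumerate}
\end{crllr}

\begin{proof}
By H\"older's inequality and (A6*),
\[
\E H_t^\ell\leq(T-t)^{\ell-1}\,\E\int_t^TG_s^\ell\,ds\leq C(T-t)^{\ell-\eta}.
\]
So \eqref{eq:H} holds with $r=\ell$ and $\theta=1-\eta/\ell$, and the inequality
$\theta>1/q+1/\ell$ is exactly \eqref{eq:sharp}. In situation 2, (A9) gives
$1/q+\eta/\ell<1/\ell-1/2\leq1-1/\ell$, which is again \eqref{eq:sharp}. In
situation 3, \eqref{eq:H} holds with the same $\theta$ for every $r$, and (A9)
gives $\theta>1/q+1/2$. Situation 4 is Case 1.
\end{proof}

\noindent\textbf{Back to the examples.} In Example \ref{ex:random} we can take
$\eta=1$, and \eqref{eq:sharp} becomes $\ell>2$ and $q>\ell/(\ell-2)$. The same
threshold appears in \cite{APS} for $\xi=\infty\cdot\ind_{\tau\leq T}$. In
Examples \ref{ex:toy} and \ref{ex:power}, $r$ can be arbitrarily large. Case 2
then holds for $q>1$ and $q>1+\varsigma$ respectively, where \cite{P16} asks for
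$q>2$ and $q>2(1+\varsigma)$. If $h=0$, these restrictions disappear.

\subsection{An estimate on $Y^n$}

With $N$ as in Lemma \ref{lem:lin}, let $\Lambda_{s,t}$, $t\geq s$, be the
solution of $\Lambda_{s,t}=1+\int_s^t\Lambda_{s,u^-}dN_u$. By \eqref{eq:N}, it is
a non negative square integrable martingale in $t$.

We need the standard moment bounds for $\Lambda$ and $X$. Let $m\geq2$ with
$\vartheta\in L^m_\lambda$. Put $\gamma=m/2$ if $h=0$ and $\vartheta=0$, and
$\gamma=1$ otherwise. Then
\begin{equation}\label{eq:mom}
\E_s|\Lambda_{s,t}-1|^m\leq C(t-s)^\gamma,\qquad
\E|X_t-X_s|^m\leq C(t-s)^\gamma .
\end{equation}
To see this, recall the Burkholder--Davis--Gundy and Kunita inequalities
\cite[Section 4.4]{App}: the $m$-th moment of
$\int_s^t\zeta\,dW+\int_s^t\!\int_E\psi\,d\tmu$ is at most
\[
C\,\E\Big[\Big(\int_s^t\big(|\zeta_u|^2+\|\psi_u\|^2_{L^2_\lambda}\big)du\Big)^{m/2}
+\int_s^t\|\psi_u\|^m_{L^m_\lambda}du\Big].
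\]
The same holds conditionally on $\tri_s$, as one sees by multiplying the
integrands by the indicator of an event of $\tri_s$. Applied to the equations of
$\Lambda$ and $X$, with localization and Gronwall's lemma, this gives
$\E_s\Lambda_{s,t}^m\leq C$ and $\E|X_t|^m\leq C$. A second application gives
\eqref{eq:mom}.

\begin{lmm}\label{lem:upper}
Assume {\bf (A)}. For $0\leq s\leq t<T$ and $r\in[\ell,\infty)$,
\begin{align}
Y^n_s&\leq\E_s\Big[\Lambda_{s,t}\Big(Y^n_t+\int_s^tf^0_u\,du\Big)\Big],
\label{eq:step}\\
\|Y^n_s\|_r&\leq C(T-s)^{-p}\,\|H_s\|_r .\label{eq:apriori}
\end{align}
\end{lmm}

\begin{proof}
Write $\Lambda=\Lambda_{s,\cdot}$. By Lemma \ref{lem:lin} and integration by
parts, $\Lambda Y^n+\int_s^\cdot\Lambda g^n\,du$ is a local martingale. Let $x$
be the function $x_u=1$ or $x_u=T-u$. The drift of $x^p\Lambda Y^n$ is
$\Lambda\,(px^{p-1}x'\,Y^n-x^pg^n)$. With $w=x^{p-1}Y^n$, \eqref{eq:g} and
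Young's inequality give
\[
px^{p-1}x'\,Y^n-x^pg^n\ \geq\ -p|x'|w+aw^{1+q}-x^pf^0\ \geq\
-\alpha|x'|^p-x^pf^0 .
\]
Now localize, and pass to the limit using the integrability of
$\sup_u\Lambda_uY^n_u$ and monotone convergence. Since $\Lambda$ is a martingale,
we obtain for $t\in[s,T]$
\[
x_s^pY^n_s\leq\E_s\Big[\Lambda_{s,t}\Big(x_t^pY^n_t
+\int_s^t\big(\alpha_u|x'_u|^p+x_u^pf^0_u\big)du\Big)\Big].
\]
For $x=1$ this is \eqref{eq:step}. For $x_u=T-u$ and $t=T$ it reads
$(T-s)^pY^n_s\leq\E_s[\Lambda_{s,T}H_s]$. By (A7) we may use \eqref{eq:mom} with
$m=\max(2,r')$, so the conditional H\"older inequality bounds the right-hand
side by $C(\E_sH_s^r)^{1/r}$. This proves \eqref{eq:apriori}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}\label{ssec:proof}

In Case 2 take $m=\max(2,r')$. In Case 1, (A6) gives \eqref{eq:H} with $r=\ell$
and $\theta=0$, and we take $m>2pr'$. In both cases $m\geq r'$, \eqref{eq:mom}
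holds, and
\[
c:=\theta-p+\gamma/r'>0 .
\]

\emph{Lower bound.} Almost surely $X_T=X_{T^-}$, so $\xi$ is
$\tri_{T^-}$-measurable. Since $\E[\Delta\cM^n_T|\tri_{T^-}]=0$, we get
$Y^n_{T^-}=\E[\xi\wedge n|\tri_{T^-}]=\xi\wedge n$. Hence $Y_{T^-}\geq\xi$.

\emph{Upper bound.} Let $\phi:\R^d\to[0,1]$ be Lipschitz, with compact support
disjoint from $\cS$. For $j\geq1$ define
\[
t_j=T(1-2^{-j}),\qquad w_j=\Big(\phi(X_{t_j})-\frac1j\Big)^+,\qquad
\eps_j=\frac1j-\frac1{j+1},
\]
\[
\Lambda_j=\Lambda_{t_j,t_{j+1}},\qquad
D_j=|\phi(X_{t_{j+1}})-\phi(X_{t_j})|+|\Lambda_j-1| .
\]
The key point is the pathwise inequality
\begin{equation}\label{eq:key}
w_j\Lambda_j\leq w_{j+1}+(D_j-\eps_j)^+ .
\end{equation}
It is clear if $w_j=0$. Otherwise, as $w_j\leq1$,
\[
w_j\Lambda_j\leq\phi(X_{t_j})-\frac1j+|\Lambda_j-1|
\leq\phi(X_{t_{j+1}})-\frac1{j+1}+D_j-\eps_j .
\]

Let $B_j=Y^n_{t_{j+1}}+\int_{t_j}^{t_{j+1}}f^0_s\,ds$. By \eqref{eq:step} and
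\eqref{eq:key},
\[
\E[w_jY^n_{t_j}]\leq\E[w_j\Lambda_jB_j]
\leq\E[w_{j+1}Y^n_{t_{j+1}}]+\E\int_{t_j}^{t_{j+1}}f^0_s\,ds
+\E\big[B_j(D_j-\eps_j)^+\big].
\]
The integral in $B_j$ is at most $(T-t_{j+1})^{-p}H_{t_j}$. So
\eqref{eq:apriori} and \eqref{eq:H} give $\|B_j\|_r\leq C2^{-j(\theta-p)}$. Also
$((D_j-\eps_j)^+)^{r'}\leq\eps_j^{r'-m}D_j^m$, so \eqref{eq:mom} gives
$\|(D_j-\eps_j)^+\|_{r'}\leq Cj^{2m}2^{-j\gamma/r'}$. By H\"older's inequality
the last expectation is at most $Cj^{2m}2^{-cj}$. Summing, for $J>j$,
\[
\E[w_jY^n_{t_j}]\leq\E[w_JY^n_{t_J}]+R_j,\qquad
R_j=\E\int_{t_j}^Tf^0_s\,ds+C\sum_{i\geq j}i^{2m}2^{-ci}.
\]
The remainder $R_j$ does not depend on $n$ or $J$, and tends to $0$ by (A8).

As $J\to\infty$, $w_JY^n_{t_J}\to\phi(X_T)(\xi\wedge n)$, with the integrable
bound $\sup_tY^n_t$. Letting $J\to\infty$ and then $n\to\infty$, we obtain
\[
\E[w_jY_{t_j}]\leq\E[\phi(X_T)\xi]+R_j .
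\]
Theorem \ref{thm:limit}, Fatou's lemma and {\bf (C)} now give (with
$0\cdot\infty=0$)
\[
\E[\phi(X_T)Y_{T^-}]\leq\E[\phi(X_T)\xi]<\infty .
\]
Together with the lower bound, this shows that $Y_{T^-}=\xi$ a.s.\ on
$\{\phi(X_T)>0\}$. Countably many sets $\{\phi>0\}$ cover the open set
$\R^d\setminus\cS$. On $\{X_T\in\cS\}$, the lower bound already gives
$Y_{T^-}=+\infty=\xi$. \qed

\section*{Conclusion}

Under Conditions {\bf (A)} alone, the minimal supersolution has a left limit at
time $T$. Suppose also that (A8), {\bf (C)} and {\bf (D)} hold.
\begin{itemize}
\item If jumps enter neither $X$ nor $f$, this limit is $\xi$, for every $q>0$.
\item Otherwise fix $q>0$, $\ell>1$ and $\eta\in(0,1)$. The limit is $\xi$ for
all data satisfying (A6*) if and only if $1/q+(1+\eta)/\ell<1$. Assuming
{\bf (E)} does not change this criterion.
\end{itemize}
The equation of $X$ was used only through \eqref{eq:mom} and the identity
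$X_T=X_{T^-}$. The same proof therefore applies to any adapted c\`adl\`ag
process with these two properties.

\end{document}
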